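\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dw}{\frac{d\omega}{2\pi}}
\newcommand{\FS}{F_{\rm SQL}}

\begin{document}
\begin{frontmatter}

\title{Solution of the input-output relation for a Michelson interferometer with arbitrary coherent-state light sources:\\
{\it\large --- Standard quantum limit and dark-port photon counting ---}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The input-output relation of Nakamura and Fujimoto for a Michelson gravitational-wave detector with an arbitrary coherent-state source is completed and solved. The solution is free of the divergence that they anticipated, and it preserves the commutation relations. From it we prove that the linear weak-value readout obeys the standard quantum limit for every pulse train and waveform. We then show that photon counting at the exact dark port does not. Radiation pressure conserves the product of the mirror parity and the photon-number parity, and additional pulses from the same source can read the mirror parity. Without loss, one bit computed from the counts comes arbitrarily close to the quantum Cram\'er--Rao bound, for every source and simultaneously for all bursts within an observation window. No squeezed input, filter cavity, local oscillator or template is used. With optical loss $\varepsilon\to0$, the gain in Fisher information over the standard quantum limit grows as $\varepsilon^{-1/2}$, and we prove that no coherent source and no readout has a better exponent.
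\end{abstract}

\begin{keyword}
Gravitational-wave detector \sep weak-value amplification \sep standard quantum limit \sep photon counting
\end{keyword}
\end{frontmatter}

\section{Introduction}

Weak-value amplification~\cite{AAV} enlarges the shift of a meter by post-selecting a state nearly orthogonal to the initial one. A Michelson interferometer read near its dark port makes such a post-selection on the path of each photon. This raises the question of what pulsed light and post-selection can do for a gravitational-wave detector.

The shot-noise-limited case was treated in Ref.~\cite{NNF}. Nishizawa~\cite{Nishizawa} added the radiation pressure between successive pulses and found a standard quantum limit (SQL) for a constant displacement. Nakamura and Fujimoto~\cite{NF} then derived an input-output relation for an arbitrary coherent state and a time-dependent displacement. Their mirror equations are integral equations, which they solved only for monochromatic light. They argued that the amplification acts equally on the signal and on the radiation-pressure noise. They left open the noise of pulsed sources, and a possible divergence caused by the pole $1/\Omega^2$ of the mirror response. A later extension to Fabry--P\'erot arms~\cite{Nakamura25} also evaluates the relation for monochromatic light.

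The SQL can be beaten in other ways, up to the quantum Cram\'er--Rao bound~\cite{EQL,TWC,Miao17}. The variational readout~\cite{VZ} modulates a local oscillator to suit a known waveform, and Khalili~\cite{Khalili26} recently analyzed such non-stationary linear meters in general. Its stroboscopic version~\cite{DK} needs no template, at the price of a constant factor in the noise. Filter cavities~\cite{KLMTV} reach the bound for all waveforms with stationary light.

Photon counting has also been studied. It can outperform homodyne detection for signal sidebands~\cite{McCuller}, and it is nearly optimal once the back action has been canceled by additional optics~\cite{TN}. With fixed mirrors and injected squeezed vacuum, parity and number-resolving detection attain the quantum Fisher information~\cite{Sesh,Wu}. These last results do not apply directly to a free mirror, because the light stays entangled with it and the parity of the light is then random.

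In this paper, we address three issues. The first is to solve the input-output relation for an arbitrary source. The second is to find the sensitivity of the weak-value readout for all sources and waveforms. The third, which is our main concern, is the limit of complete post-selection, where no carrier leaks and the count cannot be linearized. We show that counting then evades the back action and approaches the quantum Cram\'er--Rao bound. To our knowledge, this has not been shown before for a free mirror probed by coherent light alone.

Section~\ref{sec:setup} fixes the setup, and Sec.~\ref{sec:io} solves the input-output relation. The conventional relation is recovered in Sec.~\ref{sec:conv}. Section~\ref{sec:sql} derives the limits set by the linear readout and by loss. Section~\ref{sec:count} treats photon counting, and Sec.~\ref{sec:sum} gives a summary and discussion.

\section{Michelson weak measurement setup}
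\label{sec:setup}

\subsection{Interferometer and signal}

We use the interferometer of Ref.~\cite{NF}. A coherent state enters the bright port $d$ and vacuum enters the dark port $a$. The arms have length $L$ and receive the fields $(d-a)/\sqrt2$ and $(d+a)/\sqrt2$. The returning beams acquire the phases $\mp\theta/2$, so that the weak value of the path is $-i\cot(\theta/2)$.

Let $X_x,X_y$ be the displacements of the end mirrors, and put $X=(X_x-X_y)/2$ and $X_{\rm com}=(X_x+X_y)/2$. The equations of motion of Ref.~\cite{NF} are
\begin{equation}
m\ddot X=F_x-F_y+m\ddot s,\qquad m\ddot X_{\rm com}=F_x+F_y,\qquad s:=\tfrac12Lh,
\label{eom}
\end{equation}
where $h$ is the strain and $F_{x,y}$ are the radiation-pressure forces. As usual, the known mean pressure is balanced by an external force. We call the mode $X$, with momentum $P$, the mirror. Its initial state is uncorrelated with the incoming light. The waveform $s$ is continuous and piecewise smooth, with compact support in a window $(0,T)$ of any length.

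\subsection{Measures of sensitivity}

Let the signal be $\chi s$, and let $F(\chi)$ be the Fisher information of the data about $\chi$. For Gaussian data with fixed covariance, $F$ is the squared signal-to-noise ratio of the best linear filter for $s$. A detector with the noise spectrum $h_{\rm SQL}^2=8\hbar/(m\Omega^2L^2)$ at all frequencies would have
\begin{equation}
\FS:=4\int_0^\infty\frac{d\Omega}{2\pi}\frac{|h(\Omega)|^2}{h_{\rm SQL}^2}
=\frac m\hbar\int\dot s^2dt .
\end{equation}
Counts at the exact dark port need not depend on the sign of $\chi$, so $F(0)$ may vanish. For them we use the average
\begin{equation}
\bar F(\chi_*):=\Big(\frac1{\chi_*}\int_0^{\chi_*}\sqrt{F(\chi)}\,d\chi\Big)^2 ,
\end{equation}
which equals $F$ when $F$ is constant.

We use two standard facts. The Fisher information of any measurement is at most the quantum Fisher information, and $\chi$-independent operations cannot increase the latter~\cite{BC}. For a Gaussian state with covariance matrix $V$ and mean $\chi\mathbf d$, the quantum Fisher information is $\mathbf d^{\sf T}V^{-1}\mathbf d$. This is $4|\beta|^2$ for the coherent state $|\chi\beta\rangle$.

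\section{Solution of the input-output relation for an arbitrary coherent state}
\label{sec:io}

\subsection{Electric field notation}

We normalize the field so that its square is the power:
\begin{equation}
e_a(t)=\int_0^\infty\dw\sqrt{\frac{\hbar\omega}2}\,a(\omega)e^{-i\omega t}+{\rm h.c.},\qquad
[e_a(t),e_a(t')]=\frac{i\hbar}2\delta'(t-t').
\label{ccr}
\end{equation}
Here $[a(\omega),a^\dagger(\omega')]=2\pi\delta(\omega-\omega')$. The bright-port field is ${\cal E}+e_d$, where $e_d$ is in the vacuum state. The classical part ${\cal E}(t)$ is any smooth real function that is switched on after $t=0$. We put $\ell:=2{\cal E}/c$. All times refer to the instant of reflection, which removes the constant delays $L/c$.

\subsection{Reflection and radiation pressure}

A perfect mirror at $X_x$ returns the field $e(t-2X_x/c)(1-2\dot X_x/c)$ and feels the force $(2/c)\,e^2(t-X_x/c)(1-2\dot X_x/c)$, to first order in its motion. The Doppler factors, which give the known radiative friction~\cite{MZV}, are absent from Ref.~\cite{NF}. Linearizing about the classical arm field $\bar e={\cal E}/\sqrt2$, we find
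\begin{equation}
\delta e'=\delta e-\frac2c\partial_t(\bar eX_x),\qquad
F_x=\frac2c\,\bar e\,(\delta e+\delta e'),
\end{equation}
and likewise for the $y$-arm. The difference of the two arms gives
\begin{equation}
e_a^{\rm out}=e_a+\partial(\ell X),\qquad
{\cal D}X=m\ddot s-2\ell e_a,\qquad
{\cal D}:=m\partial^2+\ell\partial\ell ,
\label{lin}
\end{equation}
where $\partial=d/dt$ acts on everything to its right. Their sum gives the same equations for $(e_d,-X_{\rm com})$, with $s=0$. The detected field is
\begin{equation}
b(\omega)=\cos\frac\theta2\,a^{\rm out}(\omega)+i\sin\frac\theta2\,\big[\alpha(\omega)+d^{\rm out}(\omega)\big],
\label{bout}
\end{equation}
where $\alpha(\omega)$ is the coherent amplitude of ${\cal E}$.

\subsection{Solution and commutation relations}

The mirror equation is thus an ordinary differential equation. Let $G(t,t')$ be the retarded Green function of ${\cal D}$, and let $X_{\rm h}$ be the homogeneous solution with initial data $X_0,P_0$. Then
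\begin{equation}
e_a^{\rm out}=Se_a+\partial\ell\,\big(X_{\rm h}+mG\ddot s\big),\qquad S:=1-2\,\partial\ell G\ell .
\label{solution}
\end{equation}

To bound $G$, put $g=\ell^2/2m$ and $\mu^2=T\int_0^Tg^2dt$. In the variables $\bar x=mX/T$ and $p=m\dot X+mgX$, the equation ${\cal D}X=0$ reads
\[
\dot{\bar x}=p/T-g\bar x,\qquad \dot p=-gp+Tg^2\bar x .
\]
In the maximum norm, the propagator for $g=0$ has norm at most $2$ on $[0,T]$, and the perturbation has integrated norm at most $\mu+\mu^2$. The Dyson series therefore converges and gives
\begin{equation}
|mG(t,t')-(t-t')|\le2T\big(e^{2\mu+2\mu^2}-1\big),\qquad 0\le t'\le t\le T.
\label{Gbound}
\end{equation}

Next, we check the commutator. The function $g_t(u):=G(t,u)$ obeys ${\cal D}^{\sf T}g_t=\delta(u-t)$, where ${\cal D}^{\sf T}=m\partial^2-\ell\partial\ell$. Hence $X_{\rm h}(t)=g_t(0)P_0-m\dot g_t(0)X_0$, and
\[
[X_{\rm h}(t),X_{\rm h}(t')]=i\hbar\Delta(t,t'),\qquad
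\Delta(t,t')=m\,(g_t\dot g_{t'}-g_{t'}\dot g_t)\big|_{u=0}.
\]
Integrating $g_t{\cal D}^{\sf T}g_{t'}-g_{t'}{\cal D}^{\sf T}g_t$ over $u>0$ yields
\[
G-G^{\sf T}+2G\ell\partial\ell G^{\sf T}=-\Delta .
\]
Since $S^{\sf T}=1+2\ell G^{\sf T}\ell\partial$, it follows that $S\partial S^{\sf T}=\partial+2\partial\ell\Delta\ell\partial$. The commutator kernel of $e_a^{\rm out}$ is therefore
\begin{equation}
\frac{i\hbar}2S\partial S^{\sf T}-i\hbar\,\partial\ell\Delta\ell\partial=\frac{i\hbar}2\partial ,
\end{equation}
in agreement with Eq.~\eqref{ccr}.

Thus Eqs.~\eqref{bout} and \eqref{solution} give a finite and canonical input-output relation for every coherent source, without a carrier or sideband approximation. The pole $1/\Omega^2$ is the Fourier transform of the drift $t-t'$ in Eq.~\eqref{Gbound}, and it causes no divergence at any finite time.

\subsection{Wave-packet form}

We now make the two approximations that are customary for a slow, heavy mirror. First, we put $\mu=0$. For a 1~kW train with duty factor $10^{-6}$, $m=1$~kg and $T=1$~s, $\mu$ is of order $10^{-11}$. Second, we divide the source into finitely many successive packets, and treat $X$ as constant during each. Packet $j$ arrives at $t_j$ and has an arbitrary complex spectrum $\alpha_j(\omega)$, which may be broad or chirped. A continuous beam is the case of adjacent packets.

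Let $a_j(\omega)$ denote the dark-port field in the time slot of packet $j$. Equation~\eqref{lin} becomes
\begin{equation}
a_j^{\rm out}=a_j-\frac{2i\omega}c\alpha_jX(t_j),\qquad
d_j^{\rm out}=d_j+\frac{2i\omega}c\alpha_jX_{\rm com}(t_j).
\label{packet}
\end{equation}
Only one dark-port mode per packet couples to the mirror. We define it by
\begin{equation}
\gamma_j^2:=\int\dw\frac{4\omega^2}{c^2}|\alpha_j|^2,\quad
A_j:=\frac1{\gamma_j}\int\dw\frac{2\omega}c\alpha_j^*a_j,\quad q_j:=A_j+A_j^\dagger .
\end{equation}
The packet acts as the unitary operator $\exp(-i\gamma_jXq_j)$. With $s_j=s(t_j)$ and $(t)_+=\max(t,0)$, the solution is
\begin{align}
A_j^{\rm out}&=A_j-i\gamma_jX(t_j),\label{Aout}\\
X(t)&=s(t)+X_0+\frac{P_0t}m-\frac\hbar m\sum_j\gamma_jq_j\,(t-t_j)_+ .\label{Xsol}
\end{align}
The results of Secs.~\ref{sec:sql} and \ref{sec:count} are statements about this model.

\section{Re-derivation of the conventional input-output relation}
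\label{sec:conv}

For a monochromatic beam of power $I_0$ and frequency $\omega_0$, cut into slots of length $\Delta t$, we have $\gamma_j^2=4\omega_0I_0\Delta t/\hbar c^2$. We put $\theta=0$, pass to the continuum and omit the initial data. For the amplitude and phase quadratures at the sideband frequency $\Omega$, Eqs.~\eqref{Aout} and \eqref{Xsol} give
\begin{equation}
b_1=a_1,\qquad b_2=a_2-\kappa a_1-\sqrt{2\kappa}\,\frac h{h_{\rm SQL}},\qquad
\kappa=\frac{8\omega_0I_0}{mc^2\Omega^2}.
\end{equation}
This is the usual relation~\cite{KLMTV}, up to the sign convention for $h$. The term $\kappa a_1$ has the opposite sign in Ref.~\cite{NF}, where the sign of $a$ in the arm fields is reversed when the force is evaluated.

\section{Weak-value amplification and the standard quantum limit}
\label{sec:sql}

\subsection{Linear readout of the post-selected spectrum}
\label{sec:linear}

Suppose that the leaked carrier is bright, so that the fluctuation $\delta n_j(\omega)$ of the photon number is linear in the fields. We allow arbitrary real weights $w_j(\omega)$ and form
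\[
Y=\frac1{\sin(\theta/2)}\sum_j\int\dw\,w_j(\omega)\,\delta n_j(\omega).
\]
This includes the usual DC readout and the frequency shift used as the meter in Refs.~\cite{Nishizawa,NF}. By Eqs.~\eqref{bout} and \eqref{packet}, $X_{\rm com}$ cancels and
\begin{equation}
Y=Y_{\rm shot}-\sum_ju_jX(t_j),\qquad u_j=\frac4c\cos\frac\theta2\int\dw\,w_j\omega|\alpha_j|^2,
\end{equation}
where
\[
Y_{\rm shot}=\sum_j\int\dw\,w_j\alpha_j^*\Big(-i\cos\frac\theta2\,a_j+\sin\frac\theta2\,d_j\Big)+{\rm h.c.}
\]
Because $w_j$ is real, $Y_{\rm shot}$ has no symmetrized correlation with any $q_j$. Packet $j$ contributes $\int\dw w_j^2|\alpha_j|^2\ge u_j^2/(4\nu\gamma_j^2)$ to its variance, where
\begin{equation}
\nu:=\cos^2\frac\theta2\;\max_j\frac{\langle w_j\omega\rangle_j^2}{\langle w_j^2\rangle_j\langle\omega^2\rangle_j}\le1
\end{equation}
and $\langle\cdot\rangle_j$ is the average with the weight $|\alpha_j|^2$.

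We introduce $f(t)=m^{-1}\sum_ju_j(t_j-t)_+$, which satisfies $m\ddot f=\sum_ju_j\delta(t-t_j)$. Equation~\eqref{Xsol} gives
\[
\sum_ju_jX(t_j)=-m\int\dot f\dot s\,dt+f(0)P_0-m\dot f(0)X_0-\hbar\sum_j\gamma_jf(t_j)q_j .
\]
Let $V_X,V_P$ be the initial variances, $C$ the symmetrized covariance, and
\[
V_0=V_Pf(0)^2-2mCf(0)\dot f(0)+m^2V_X\dot f(0)^2 .
\]
We obtain a discrete form of the noise functional of Refs.~\cite{DK,Khalili26}, which we bound as follows:
\begin{align}
{\rm Var}\,Y&\ge V_0+\sum_j\Big[\frac{u_j^2}{4\nu\gamma_j^2}+\hbar^2\gamma_j^2f(t_j)^2\Big]
\ge V_0-\frac\hbar{\sqrt\nu}\sum_ju_jf(t_j)\nonumber\\
&=V_0+\frac{\hbar m}{\sqrt\nu}f(0)\dot f(0)+\frac{\hbar m}{\sqrt\nu}\int_0^\infty\dot f^2dt .
\label{var}
\end{align}
The first two terms of the last line vanish if $Y$ is independent of the initial data. Otherwise their sum is nonnegative whenever $V_XV_P\ge(C-\hbar/2\sqrt\nu)^2$. In either case, the Schwarz inequality for $\int\dot f\dot s\,dt$ gives
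\begin{equation}
({\rm SNR})^2\le\sqrt\nu\,\FS .
\label{sql}
\end{equation}
We may always replace $\nu$ by $1$. The condition then follows from $V_XV_P\ge C^2+\hbar^2/4$ for every state with $C\ge0$, so only contractive states~\cite{Yuen} are excepted.

The constant in Eq.~\eqref{sql} is sharp. Let $s$ have finitely many lobes, with $s\ddot s\le0$ in each, and use the same spectral shape and weight for all packets, up to normalization. Take $f$ to be the linear interpolation of $s$ on a grid that contains the ends of the lobes. Then $u_jf(t_j)\le0$. Choose $\gamma_j^2=|u_j|/(2\hbar\sqrt\nu|f(t_j)|)$, with $\gamma_j\to\infty$ where $f(t_j)=0$. The inequalities \eqref{var} become equalities, and the bound is approached as the grid is refined.

Thus, under the stated condition on the initial state, \emph{no pulse shape, chirp, timing, offset or weighting takes this readout beyond the SQL}. This covers the use of the correlations between Fourier components of the photocurrent that come from periodic pulse arrival, which Ref.~\cite{NF} suggested on the basis of Ref.~\cite{Quinlan}. For the frequency shift, $w_j=\omega-\langle\omega\rangle_j$ gives $\nu=\cos^2(\theta/2)\,{\rm Var}(\omega)/\langle\omega^2\rangle$. The resulting penalty $\nu^{-1/4}$ in amplitude is the factor that Nishizawa~\cite{Nishizawa} found for two pulses.

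\subsection{Arbitrary readout with optical loss}

Now let a fraction $\varepsilon\le1/2$ of the output be lost, put $\eta=1-\varepsilon$, and allow any measurement on the remaining light. We take the initial mirror state to be Gaussian with $C=0$. The idea, taken from Refs.~\cite{Escher,Tsang13}, is to imitate the signal partly through the unobserved modes.

The loss splits each mode as $A_j=\sqrt\eta A_j'+\sqrt\varepsilon A_j''$, where only $A'_j$ is detected. Let $r(t)$ be continuous, with $m\ddot r=\sum_j\pi_j\delta(t-t_j)$ and $r_j=r(t_j)$. Remove the signal, and instead displace the inputs by
\[
\delta X_0=r(0),\quad \delta P_0=m\dot r(0),\quad
\delta A_j''=-\frac{\pi_j}{2\hbar\sqrt\varepsilon\gamma_j},\quad
\delta A_j'=-i\sqrt\eta\gamma_j(s_j-r_j).
\]
The mirror then acquires the motion $r(t)$, and the detected light is in the same state as with the signal. Hence
\begin{equation}
F\le4\sum_j\big(|\delta A_j'|^2+|\delta A_j''|^2\big)+\frac{r(0)^2}{V_X}+\frac{m^2\dot r(0)^2}{V_P}.
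\label{sim}
\end{equation}

Put $\Lambda=2\hbar\sqrt{\eta\varepsilon}$ and $z_0=\sqrt{V_P/V_X}$. We choose the $r$ that minimizes
\[
m\int_0^\infty\dot r^2dt+\Lambda\sum_j\gamma_j^2(r_j-s_j)^2+z_0r(0)^2 .
\]
It is piecewise linear and eventually constant, with $\pi_j=\Lambda\gamma_j^2(r_j-s_j)$ and $m\dot r(0)=z_0r(0)$. The right-hand side of Eq.~\eqref{sim} becomes $8\eta\sum_j\gamma_j^2(r_j-s_j)^2+2r(0)^2/V_X$. Integration by parts gives
\[
\Lambda\sum_j\gamma_j^2(r_j-s_j)^2=m\int\dot r(\dot s-\dot r)\,dt-z_0r(0)^2\le\frac m4\int\dot s^2dt-z_0r(0)^2 .
\]
Since $z_0\ge\hbar/2V_X$ and $\eta\ge\varepsilon$, the total coefficient of $r(0)^2$ is nonpositive. We conclude that
\begin{equation}
F\le\sqrt{\frac{1-\varepsilon}\varepsilon}\;\FS
\label{loss}
\end{equation}
for every coherent source and every measurement. This extends the loss limit known for stationary light~\cite{KLMTV,MSE} to arbitrary pulse trains.

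\section{Photon counting at the dark port}
\label{sec:count}

From now on $\theta=0$, and the only data are the photon numbers of the packets at the dark port. We neglect loss until Sec.~\ref{sec:budget}.

\subsection{Parity selection rule}

Let $\Pi$ be the mirror parity, $(X,P)\to(-X,-P)$, and let $N$ be the total dark-port photon number in the window. Free motion and every operator $\exp(-i\gamma_jXq_j)$ commute with $\Pi(-1)^N$. So does the evolution $U_0$ across the window in the absence of a signal.

By Eq.~\eqref{Xsol}, the signal adds the number $s(t)$ to $X(t)$, and this addition vanishes at the end of the window. The evolution with a signal is therefore
\begin{equation}
U_s=U_0D_s=D_sU_0,\qquad D_s=\exp\Big(-i\sum_j\gamma_js_jq_j\Big).
\end{equation}
The operator $D_s$ turns the input vacuum into a coherent state of mean photon number
\begin{equation}
N_s=\sum_j\gamma_j^2s_j^2 .
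\end{equation}
This has three consequences. First, $D_s$ acts only on the light, so the reduced state of the mirror after the window is independent of $s$. Second, any measurement, assisted by any pulses outside the window, obeys the quantum Cram\'er--Rao bound~\cite{TWC}
\begin{equation}
F(\chi)\le F_Q:=4N_s .
\label{qcrb}
\end{equation}
Third, averaging over the input vacuum gives an identity between mirror operators,
\begin{equation}
\langle0|U_s^\dagger\,\Pi(-1)^N\,U_s|0\rangle=e^{-2N_s}\,\Pi .
\label{rule}
\end{equation}

Equation~\eqref{rule} does not contain the mass. However many photons the radiation pressure sends to the dark port, only the signal changes the joint parity. To use this fact, we must read $\Pi$ by photon counting.

\subsection{Reading the mirror parity with two pulses}

A count $n$ in a packet of strength $\gamma$ multiplies the mirror wave function, up to a phase, by
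\[
K_n(\gamma x),\qquad K_n(\beta)=e^{-\beta^2/2}\beta^n/\sqrt{n!}.
\]
Such counts measure $|X|$ and are known to create superpositions of two positions~\cite{Jacobs,Ringbauer}. A second count, after a free flight, detects the interference fringes of the superposition.

We call two packets of equal strength $\gamma$, separated by the time $T$ and with no signal acting, a \emph{read pair}. From its counts $n,n'$ we draw numbers $y,y'\ge0$ independently, with the densities $p_n$ and $p_{n'}$, where
\[
p_n(y)=\frac{2y^{2n}e^{-y^2}}{\Gamma(n+\frac12)} .
\]
This randomization is classical data processing, and it lets us sum over the counts exactly:
\begin{equation}
\sum_np_n(y)\frac{z^n}{n!}=\frac2{\sqrt\pi}e^{-y^2}\cosh(2y\sqrt z).
\label{gen}
\end{equation}
The statistic of the pair is
\begin{equation}
W=(-1)^n\cos\frac{2m\,yy'}{\hbar T\gamma^2}.
\end{equation}

We first average over the second pulse. By Eq.~\eqref{gen}, $y'$ is distributed as the modulus of $\gamma X'$ plus a Gaussian variable of variance $1/2$, where $X'$ is the position at that pulse. In terms of operators just after the first pulse, $mX'/T=\tilde P:=P+mX/T$. With $x=y/\gamma$, the cosine thus averages to
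\[
e^{-(mx/\hbar T\gamma)^2}\cos(2x\tilde P/\hbar).
\]

We represent the state before the pair by a wave function $\phi$ on which $\tilde P=-i\hbar\partial_x$. This differs from the usual wave function by an even phase factor, so $\Pi$ is still the reflection. The last cosine is a sum of two translations, and it connects the points $v/\gamma-x$ and $v/\gamma+x$, where $v$ labels their midpoint. The sum over the first count is, again by Eq.~\eqref{gen},
\begin{align}
k(y,v)&:=\sum_n(-1)^np_n(y)K_n(v-y)K_n(v+y)\nonumber\\
&=\frac2{\sqrt\pi}e^{-2y^2-v^2}\cosh\big(2y\sqrt{y^2-v^2}\big).
\label{kernel}
\end{align}
All sums and integrals converge absolutely, by the Schwarz inequality. The two translations combine into an integral over all real $x$:
\[
\langle W\rangle=\frac12\iint dx\,dv\,M_v(x)\,\phi^*(v/\gamma-x)\,\phi(v/\gamma+x),
\]
where $M_v(x)=k(\gamma x,v)\,e^{-(mx/\hbar T\gamma)^2}$. Hence $\langle W\rangle$ is the expectation value of the mirror operator
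\begin{equation}
\hat W=\frac12\,\Pi\int dv\;e^{iv\tilde P/\hbar\gamma}\,M_v(X)\,e^{iv\tilde P/\hbar\gamma}.
\label{What}
\end{equation}

Equation~\eqref{kernel} shows that $|k|\le2\pi^{-1/2}e^{-v^2}$, and that $k\to k_\infty(v):=\pi^{-1/2}e^{-2v^2}$ as $|y|\to\infty$. For fixed $v$, the integrand of Eq.~\eqref{What} therefore converges strongly to $k_\infty(v)$. Dominated convergence gives
\begin{equation}
\hat W\to2^{-3/2}\,\Pi\quad\text{strongly as }\gamma\to\infty .
\label{limit}
\end{equation}
Since $|W|\le1$, expectation values converge for every mixed state as well.

\subsection{Approach to the quantum Cram\'er--Rao bound}
\label{sec:main}

The visibility $2^{-3/2}$ can be raised to unity by repetition. Consider $J$ successive read pairs acting on a given mirror state. Since $\Pi K_n=(-1)^nK_n\Pi$, a measurement of $\Pi$ before the sequence would not change the joint distribution of the counts and the final parity. Call its outcome $\sigma$. Before pair $i$, the parity is then $\sigma(-1)^{N_{<i}}$, where $N_{<i}$ is the number of photons counted so far in the sequence.

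Put $Z_i=(-1)^{N_{<i}}W_i$. By Eq.~\eqref{limit}, the expectation of $Z_i$, conditioned on $\sigma$ and on the earlier data, tends to $2^{-3/2}\sigma$ as the strength of pair $i$ grows. By bounded convergence we can fix the strengths one after another, in advance of the experiment, so that each conditional expectation differs from $2^{-3/2}\sigma$ by at most $J^{-1/2}$ in mean absolute value. The deviations of the $Z_i$ from their conditional expectations are orthogonal and have variance at most $1$. The average $\bar Z$ of the $Z_i$ thus obeys
\[
{\rm E}\,|\bar Z-2^{-3/2}\sigma|\le2J^{-1/2},\qquad
{\rm Prob}({\rm sgn}\,\bar Z\ne\sigma)\le2^{5/2}J^{-1/2}.
\]
Thus the counts determine the parity before the sequence, and hence also after it, with an arbitrarily small error probability.

We place one such sequence before the window and one after it, each with error probability at most $\delta/2$. The second can be chosen independently of $s$, because the reduced mirror state on which it acts is independent of $s$. Let $\sigma_1$ and $\sigma_2$ be the resulting estimates of $\Pi$ at the beginning and at the end of the window, and define
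\begin{equation}
{\cal B}=\sigma_1\,(-1)^N\,\sigma_2 .
\end{equation}
Replacing $\sigma_2$ by an ideal measurement of $\Pi$ changes $\langle{\cal B}\rangle$ by at most $\delta$. We then apply Eq.~\eqref{rule} to the mirror state conditioned on the data of the first sequence. The mean becomes $e^{-2N_s}\langle\sigma_1\Pi\rangle$, with $\Pi$ taken at the beginning of the window, and $1-\delta\le\langle\sigma_1\Pi\rangle\le1$.

We have proved the following. \emph{For every coherent source in the window, every initial mirror state and every $\delta>0$, there are finitely many read pairs outside the window such that}
\begin{equation}
\Big|\,{\rm Prob}({\cal B}=-1)-\frac{1-e^{-2N_s}}2\,\Big|\le\delta
\quad\text{\emph{for all waveforms }}s .
\label{main}
\end{equation}

To convert this into Fisher information, let $p(\chi)={\rm Prob}({\cal B}=-1)$ for the signal $\chi s$, with $N_s>0$. The counts carry at least as much information as ${\cal B}$, so $\sqrt F\ge|\partial_\chi2\arcsin\sqrt p|$. Choose $\chi_*$ by $\chi_*^2N_s=n_*$, so that $\chi_*\sqrt{F_Q}=2\sqrt{n_*}$. By Eq.~\eqref{main},
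\[
\int_0^{\chi_*}\sqrt F\,d\chi\ge2\sqrt{n_*}\,[1-O(n_*)]-O(\sqrt\delta).
\]
We take first $n_*$ and then $\delta$ small. For any $\delta'>0$, this gives a single set of read pairs for which
\begin{equation}
(1-\delta')F_Q\le\bar F(\chi_*)\le F_Q\quad\text{for all waveforms}.
\label{sat}
\end{equation}

Equations~\eqref{main} and \eqref{sat} are the main result of this paper. The ratio $F_Q/\FS$ is proportional to the power and can be arbitrarily large. In contrast, the bound of Sec.~\ref{sec:linear}, with the origin of time moved before the first pulse, holds whatever pulses are added.

\subsection{Fixed light budget and optical loss}
\label{sec:budget}

The construction above does not bound the energy of the read pairs. We now show that a fixed overhead suffices for a fixed fraction of $F_Q$. Put
\[
{\cal G}=\sum_j\gamma_j^2,\qquad {\cal K}=\hbar{\cal G}T/m,
\]
where the sum is over the window. The radiation pressure dominates for ${\cal K}\gg1$. We start the mirror in the even, pure Gaussian state with $V_X=\hbar T/2m$, $V_P=\hbar m/2T$ and $C=0$. This state satisfies the hypotheses of Eq.~\eqref{sql}, with $\nu=1$, and of Eq.~\eqref{loss}. We add a single read pair at the times $T$ and $2T$, with $\gamma^2=\lambda{\cal G}$, and use the statistic ${\cal W}=(-1)^NW$.

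\subsubsection{Mean of the statistic}

Let $\Psi_0$ be the state at time $T$ without a signal. It is Gaussian and obeys $(-1)^N\Psi_0=\Pi\Psi_0$. Since $D_s^\dagger(-1)^ND_s=(-1)^ND_s^2$, we have
\[
\langle{\cal W}\rangle=\langle\Psi_0|\Pi\hat WD_s^2|\Psi_0\rangle .
\]
We evaluate this with the Wigner function, in which the vector $\xi=(q_1,q_2,\dots,X_0/\sqrt{V_X},P_0/\sqrt{V_P})$ is a standard normal variable. Put $\zeta=(\gamma_1s_1,\gamma_2s_2,\dots,0,0)$, so that $|\zeta|^2=N_s$. The Weyl symbol of the integrand of Eq.~\eqref{What} is $M_v(X)e^{2iv\tilde P/\hbar\gamma}$. Therefore
\begin{equation}
\langle{\cal W}\rangle=\frac12\,{\rm E}\Big[e^{-2i\zeta\cdot\xi}\,e^{-(mX/\hbar T\gamma)^2}\int dv\,k(\gamma X,v)\,e^{2iv\tilde P/\hbar\gamma}\Big],
\label{wig}
\end{equation}
where $X$ and $\tilde P$ at time $T$ are the linear functions of $\xi$ given by Eq.~\eqref{Xsol} with $s=0$. Their variances satisfy
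\begin{equation}
\frac{\hbar^2{\cal G}}{\cal K}\le\frac{m^2\langle X^2\rangle}{T^2}\le\hbar^2{\cal G}\Big(1+\frac1{\cal K}\Big),\qquad
\langle\tilde P^2\rangle\le\hbar^2{\cal G}\Big(4+\frac5{2{\cal K}}\Big).
\label{mom}
\end{equation}

If $k$ is replaced by $k_\infty$, Eq.~\eqref{wig} becomes the Gaussian integral
\[
2^{-3/2}\,{\rm E}\big[e^{-2i\zeta\cdot\xi-\xi^{\sf T}R\xi/2}\big],\qquad
\xi^{\sf T}R\xi:=\frac{2(mX/T)^2+\tilde P^2}{\hbar^2\gamma^2}.
\]
The matrix $R$ is positive semidefinite, has rank at most $2$, and has ${\rm tr}R\le7/\lambda$ for ${\cal K}\ge5$.

It remains to bound the error of this replacement. For $y\ge|v|$ and $z=\sqrt{y^2-v^2}$, Eq.~\eqref{kernel} can be written as
\[
k=k_\infty\big[e^{-(y-z)^2}+e^{-(y+z)^2}\big],\qquad 0\le y-z\le v^2/y .
\]
For $|y|<|v|$, the hyperbolic cosine in Eq.~\eqref{kernel} is an ordinary cosine. In both cases,
\[
|k-k_\infty|\le k_\infty\min\Big(1,\frac{(|v|+v^2)^2}{y^2}\Big)+\frac2{\sqrt\pi}e^{-v^2-y^2}.
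\]
The integral of the right-hand side over the $(y,v)$ plane is $2/\sqrt\pi+1/\sqrt2+2\sqrt\pi<5.4$. By Eq.~\eqref{mom}, the probability density of $\gamma X$ is at most $(2\pi\lambda{\cal K})^{-1/2}$. Hence, uniformly in the waveform,
\begin{equation}
\Big|\langle{\cal W}\rangle-\frac{\exp[-2\zeta^{\sf T}(1+R)^{-1}\zeta]}{2^{3/2}\sqrt{\det(1+R)}}\Big|\le\frac{1.1}{\sqrt{\lambda{\cal K}}}.
\label{closed}
\end{equation}
For any fixed $\lambda>0$, the visibility thus stays finite as ${\cal K}\to\infty$, and the exponent stays a finite fraction of $2N_s$.

\subsubsection{Effect of loss}

Loss in the last pulse is compensated exactly by raising its power by the factor $1/\eta$. The other pulses contain on average $\bar N$ dark-port photons. For $s=0$, $\langle X(t)^2\rangle$ increases with time, so Eq.~\eqref{mom} gives
\[
\bar N\le N_s+(1+\lambda){\cal K}(1+{\cal K}).
\]
The probability of losing any of these photons is at most $\varepsilon\bar N$. Loss therefore changes $\langle{\cal W}\rangle$ by at most $2\varepsilon\bar N$.

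We take $\lambda=7$ and $300\le{\cal K}\le\varepsilon^{-1/2}/25$. Then ${\rm tr}R\le1$, so $\sqrt{\det(1+R)}\le3/2$ and $\zeta^{\sf T}(1+R)^{-1}\zeta\ge N_s/2$. Between $\chi=0$ and $\chi_*=\sqrt{2/N_s}$, the mean of ${\cal W}$ falls by at least
\[
\frac{1-e^{-2}}{3\sqrt2}-\frac{2.2}{\sqrt{2100}}-\frac{4\times8.03}{625}>0.1 .
\]
Since $|{\cal W}|\le1$, the Cram\'er--Rao inequality gives $|\partial_\chi\langle{\cal W}\rangle|\le\sqrt F$. We conclude that
\begin{equation}
\bar F(\chi_*)\ge F_Q/800\quad\text{for all waveforms}.
\label{fixed}
\end{equation}

Now fix the waveform and the shape of the source. Then $F_Q/\FS=c_0{\cal K}$, where $c_0>0$ is independent of the power. Choosing ${\cal K}=\varepsilon^{-1/2}/25$ and using Eq.~\eqref{loss}, we obtain
\begin{equation}
\frac{c_0}{2\times10^4}\,\varepsilon^{-1/2}\le\frac{\bar F(\chi_*)}{\FS}\le\varepsilon^{-1/2}
\qquad(\varepsilon\le10^{-8}).
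\label{scaling}
\end{equation}
The upper bound holds for all coherent sources and all measurements. Photon counting thus has the optimal exponent in the loss.

\section{Summary and discussion}
\label{sec:sum}

We solved the input-output relation of Ref.~\cite{NF} for an arbitrary coherent state, and showed that the solution is finite and canonical. Equation~\eqref{sql} turns the negative conclusion of Refs.~\cite{Nishizawa,NF} about weak-value amplification into a sharp bound for all pulse trains and time-dependent signals.

That conclusion depends on linearizing the count about a bright leaked carrier. At the exact dark port, the same interferometer approaches the quantum Cram\'er--Rao bound, as Eqs.~\eqref{main} and \eqref{sat} show. The gain does not come from a large weak value. It comes from the symmetry under exchange of the two arms, which the radiation pressure respects and the gravitational wave breaks. The pulses proposed in the weak-measurement model acquire a definite role here, because they read the parity of the mirror.

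These results have limits. The bit ${\cal B}$ gives the size of a burst, but not its shape, and gives its sign only if a known arm-length offset is added. The burst must lie inside the window. The full bound \eqref{sat} is obtained with no restriction on the energy of the read pairs, whereas a fixed overhead is proved to give only a fixed fraction. Thermal forces, dark counts and imperfect contrast were neglected.

The most serious limit is loss, since a single lost photon reverses the parity. Our constants are not optimized. For a uniform source and a half-sine burst filling the window, $c_0=4/\pi^2$, and Eq.~\eqref{scaling} certifies a violation of the SQL only for $\varepsilon\lesssim4\times10^{-10}$. The result is therefore one of principle, and it does not compete with filter cavities in present detectors. How much loss can be tolerated when the full likelihood of the counts is used remains an open problem.

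\end{document}
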